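\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[margin=25mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prp}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{cond}[thm]{Condition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\p}{\mathbb P}
\newcommand{\e}{\mathbb E}
\newcommand{\mT}{\mathcal T}
\newcommand{\mU}{\mathcal U}
\newcommand{\mF}{\mathcal F}
\newcommand{\mN}{\mathcal N}
\newcommand{\la}{\lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\bm d}
\newcommand{\Po}{\mathrm{Po}}
\newcommand{\UG}{\mathrm{UG}}
\newcommand{\CM}{\mathrm{CM}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\aut}{aut}
\DeclareMathOperator{\re}{Re}

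\begin{document}
\title[Normal approximation for isolated trees in uniform simple graphs]
{Normal approximation in total variation of the numbers of isolated trees in
uniform simple graphs with arbitrary vertex degrees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the components of a uniform simple graph on $n$ vertices with
prescribed degrees. For finitely many trees whose expected numbers as components
are of order $n$, we prove (i) a local limit theorem and (ii) a discretized
normal approximation with error $O(n^{-1/2})$ in total variation, both jointly
with Poisson approximation for components containing a cycle. Nothing is assumed
about the large degrees, and the probability that the configuration model is
simple does not enter the bounds. We also remove the second moment assumption
from the central limit theorems for small components and for the giant
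component. The proofs rest on a zero-free region for the generating function of
the component counts.
\end{abstract}
\maketitle

\section{Introduction}

The \emph{uniform simple graph} $\UG(\dd)$ is drawn uniformly from the simple
graphs on $\{1,\dots,n\}$ with degree sequence $\dd=(d_i)_{i=1}^n$; we assume
that there is at least one. It is usually studied through the
\emph{configuration model} $\CM(\dd)$ of \cite{Bol80}, the multigraph formed by
a uniform pairing of $N=\sum_id_i$ half-edges, $d_i$ of them at vertex $i$.
Conditioning $\CM(\dd)$ to be simple gives $\UG(\dd)$. The probability
$\pi(\dd)$ of that event stays away from zero only if $\sum_id_i^2=O(N)$
\cite{J09}. This excludes, for example, power laws with exponent between $2$ and
$3$.

\medskip
For $\CM(\dd)$, Barbour and R\"ollin \cite{BR19} obtained Wasserstein bounds for
local statistics, of order $(\max_id_i)^2n^{-1/2}$ when the variance is linear.
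Combining them with the variance asymptotics of \cite{BN17}, they proved a
central limit theorem for the giant component. Janson \cite{J20} proved
asymptotic normality in $\UG(\dd)$ for the numbers of isolated trees and for the
giant component, without rates; see also \cite{J20b}. He assumed that the second
moment of the degrees converges. He expected the results to persist when this
moment is unbounded, and noted that different methods would be needed
\cite[Remark 2.4]{J20}.

\medskip
The first error bounds for $\UG(\dd)$ are due to Imai
\cite[Theorems 4.6 and 4.16]{Imai}. They concern two trees, the edge and the
2-star, and test functions with three bounded derivatives. They are divided by a
lower bound for $\pi(\dd)$, and give the rate $n^{-1/2}$ under Janson's second
moment assumption. General trees are left open in \cite[Section 5]{Imai}.

\medskip
In this paper we treat all trees, allow all bounded test functions, and make no
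assumption on the large degrees. More precisely, let $Z$ be the vector of the
numbers of components of $\UG(\dd)$ isomorphic to finitely many given trees, not
consisting of the single edge alone. Suppose only that each coordinate has mean
at least $\eps n$. Theorem \ref{main} gives
\[
d_{\rm TV}\bigl(Z,\lfloor\xi\rceil\bigr)\le Cn^{-1/2},\qquad
\xi\sim\mN(\e Z,\Cov Z),
\]
where $\lfloor\xi\rceil$ is the nearest lattice point and $C$ depends only on
$\eps$ and the trees. It also gives a local limit theorem, joint Poisson
approximation for components with a cycle, and a Berry--Esseen bound of optimal
order over convex sets. The edge alone is covered for every $\dd$ by Proposition
\ref{bernoulli}. Theorem \ref{explicit} estimates the mean and the covariance,
and Corollary \ref{cm} extends the joint approximation of \cite{Imai} for
$\CM(\dd)$ to all trees and to indicator test functions. Finally, Corollary
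\ref{weak} and Theorem \ref{giant} confirm Janson's expectation for the small
components and for the giant component.

\medskip
Our method differs from those of \cite{J20,Imai} in that normality is not
transferred from $\CM(\dd)$. We make the number of degree 1 vertices random.
The remaining vertices then form a system of monomer--dimer type, to which the
theory of Heilmann and Lieb \cite{HL72}, as extended by Wagner \cite{W09},
applies whatever the degrees are. Weights on whole components lie outside that
theory. We introduce them by contracting, in the manner of Asano \cite{A70},
against a polymer gas \cite{GK71}. The passage from zero-free regions to central
and local limit theorems is well established \cite{LPRS16,MS19,JPSS22}, as is
the use of conditioning to bound characteristic functions \cite{DT77}. What is
new here is the zero-free region for component counts in $\UG(\dd)$.

\subsection{Organization}
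Section \ref{sec:zero} proves the zero-free region, and Section
\ref{sec:leaves} carries it over to $\UG(\dd)$. The main results are in Section
\ref{sec:main}, and open questions are in Section \ref{sec:end}. Appendices
\ref{app:decay}--\ref{app:giant} supply the remaining proofs.

\subsection{Notation and conventions}
Let $n_k$ be the number of vertices of degree $k$. A \emph{leaf} is a vertex of
degree 1, $K_2$ is the single edge, and a \emph{tree} has at least one edge. A
graph $H$ has $v(H)$ vertices, $e(H)$ edges, $n_k(H)$ vertices of degree $k$ and
$\aut(H)$ automorphisms. We write $Z_H$ for the number of components isomorphic
to $H$. Unadorned $\p$ and $\e$ refer to $G=\UG(\dd)$.

We fix a finite set $\mT$ of $q\ge1$ trees and a finite, possibly empty, set
$\mU$ of connected simple graphs containing a cycle, all pairwise
non-isomorphic. Put
\[
Z=(Z_T)_{T\in\mT},\quad Y=(Z_U)_{U\in\mU},\quad m=\e Z,\quad\Sigma=\Cov Z,\quad
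\kappa=\e Y .
\]
The positive constants $c,C$, and those in $O(\cdot)$, depend only on a
parameter $\eps>0$ and on the fixed graphs. They may change from line to line,
and \emph{$n$ is assumed to exceed such a constant}. The Euclidean, $\ell^1$ and
maximum norms are $|\cdot|$, $|\cdot|_1$ and $\|\cdot\|$. The descending
factorial is $(x)_j$, and $\Po(\kappa)$ is a product of Poisson laws.

\section{A zero-free region for component counts}\label{sec:zero}

Let $V=\{v:d_v\ge2\}$. Let $\mF$ be the set of simple graphs $F$ on $V$ with
$\ell_v(F):=d_v-d_F(v)\ge0$ for all $v$, and put $R(F)=\sum_v\ell_v(F)$. Note
that $R(F)\equiv n_1\pmod 2$. The number of graphs $G$ with degrees $\dd$ that
have $G[V]=F$ and $k$ isolated edges is
\begin{equation}\label{count}
\frac{n_1!}{2^kk!\prod_v\ell_v(F)!}\quad\text{if }R(F)+2k=n_1,
\end{equation}
and zero otherwise. This suggests the weights
\[
\omega_z(F)=\prod_{v\in V}\frac{z^{\ell_v(F)}}{\ell_v(F)!},\qquad
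P(z)=\sum_{F\in\mF}\omega_z(F),\qquad
A(z,y)=\sum_{F\in\mF}\omega_z(F)\prod_{v:\,d_F(v)=0}(1+y_v).
\]
The first lemma is a variant of \cite[Theorem 3.2]{W09}. We prove it with
differential operators, as in \cite{LS81}.

\begin{lem}\label{halfplane}
If $z\ne0$, $|\arg z|<\pi/3$ and $|y_v|<2^{-d_v}$ for all $v\in V$, then
$A(z,y)\ne0$. Moreover, $P(z)=a_0z^{r}\prod_{j\ge1}(z^2+a_j)$, a finite product
with all $a_j>0$.
\end{lem}

\begin{proof}
Write $\partial_v=\partial/\partial x_v$. Expanding the last product below gives
\begin{equation}\label{operator}
A(z,y)=\prod_{v\in V}\frac{(z+\partial_v)^{d_v}+y_vz^{d_v}}{d_v!}
\prod_{\{u,v\}\subset V}(1+x_ux_v)\Big|_{x=0}.
\end{equation}
Call a polynomial in $x$ \emph{stable} if it does not vanish when all
$\re x_v>0$. The product of the $1+x_ux_v$ is stable. If $f$ is stable, then
factoring it in $x_v$ shows that $\re(\partial_vf/f)\ge0$ in this region. Hence
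$(a+\partial_v)f$ is stable whenever $\re a>0$. Now
\[
(z+\partial_v)^{d_v}+y_vz^{d_v}
=\prod_{\beta:\,\beta^{d_v}=-y_v}\bigl(z(1-\beta)+\partial_v\bigr),
\]
with roots $\beta$ counted with multiplicity. As $|\beta|<1/2$, we have
$|\arg(1-\beta)|<\pi/6$ and $\re z(1-\beta)>0$. So the right side of
\eqref{operator}, evaluated at $x=(h,\dots,h)$ with $h>0$, has no zeros in the
stated domain of $(z,y)$. Let $h\downarrow0$. Since $A(1,0)>0$, Hurwitz's
theorem gives the first claim.

For $y=0$ the same argument shows that $P(z)\ne0$ when $\re z>0$. As $P$ is even
or odd, its zeros are purely imaginary.
\end{proof}

The next two lemmas are classical; see \cite{GK71} and \cite{A70}.

\begin{lem}\label{polymer}
Let $\Gamma$ be a finite set of nonempty graphs $K$ with vertices in $V$. Give
them complex weights $g_K$ with $\sum_{K\ni v}2^{v(K)}|g_K|\le1$ for each
$v\in V$. Then $\sum_{\mathcal K}\prod_{K\in\mathcal K}g_K\ne0$, where
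$\mathcal K$ runs over the vertex-disjoint subfamilies of $\Gamma$.
\end{lem}

\begin{proof}
Let $\Xi(W)$ be the sum over families contained in $W\subset V$, so that
$\Xi(\varnothing)=1$. We show by induction on $|W|$ that
$|\Xi(W)|\ge|\Xi(W-v)|/2$ for $v\in W$. We have
$\Xi(W)=\Xi(W-v)+\sum_{v\in K\subset W}g_K\Xi(W-K)$. The induction hypothesis
gives $|\Xi(W-K)|\le2^{v(K)-1}|\Xi(W-v)|$, and the claim follows.
\end{proof}

\begin{lem}\label{asano}
Let $\rho_v>0$. If $\sum_{S\subset V}a_S\prod_{v\in S}y_v\ne0$ whenever all
$|y_v|\le\rho_v$, and $\sum_{S\subset V}B_S\prod_{v\in S}x_v\ne0$ whenever all
$|x_v|\le1/\rho_v$, then $\sum_Sa_SB_S\ne0$.
\end{lem}

\begin{proof}
Rescale so that all $\rho_v=1$. Suppose that
$\alpha+\beta x+\beta'y+\gamma xy\ne0$ for $|x|,|y|\le1$. Taking $x=y$ and
considering the product of the roots gives $|\gamma|<|\alpha|$. Thus
$\alpha+\gamma w\ne0$ for $|w|\le1$. Apply this contraction to the product of
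the two polynomials, for each pair $(x_v,y_v)$ in turn, and then set every new
variable equal to $1$.
\end{proof}

The \emph{completion} of a connected graph $K$ with vertices in $V$ and
$d_K\le\dd$ is obtained by attaching $d_v-d_K(v)$ leaves to each $v\in K$. Let
$\mathcal H$ be a fixed finite set of connected simple graphs with at least
three vertices. For $H\in\mathcal H$, let $Z_H(F)$ count the components of $F$
whose completion is isomorphic to $H$. Then $Z_H(G[V])$ is the number of
components of $G$ isomorphic to $H$. Define
\[
P(z,u)=\sum_{F\in\mF}\omega_z(F)\prod_{H\in\mathcal H}(1+u_H)^{Z_H(F)},\qquad
\|u\|_*=\max_H|u_H|\,n^{v(H)-1-e(H)} .
\]

\begin{prp}\label{zerofree}
Let $|z|^2\ge\eps n$. Then $|P(z,u)|\le P(|z|)e^{Cn\|u\|_*}$. If also
$|\arg z|<\pi/3$ and $\|u\|_*\le c$, then $P(z,u)\ne0$.
\end{prp}

\begin{proof}
Let $\Gamma$ consist of the graphs $K$ whose completion is isomorphic to some
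$H\in\mathcal H$, and put
\[
g_K=u_H\,z^{-2e(K)}\prod_{v\in K}(d_v)_{d_K(v)} .
\]
Here $v(K)$ and the degrees $d_v$, $v\in K$, are bounded, and
$v(K)-e(K)=v(H)-e(H)$. For a given $H$, at most $Cn^{v(K)-1}$ such $K$ contain a
given vertex. Therefore
\begin{equation}\label{small}
\sum_{K\ni v}|g_K|\le C\|u\|_*\qquad(v\in V).
\end{equation}

Write $A(z,y)=\sum_Sa_S\prod_{v\in S}y_v$. Thus $a_S$ is the total weight of the
$F$ in which every vertex of $S$ is isolated. Let $B_S$ be the sum of
$\prod_{K\in\mathcal K}g_K$ over the vertex-disjoint families
$\mathcal K\subset\Gamma$ whose vertex sets have union $S$. Expand the product
in $P(z,u)$ over sets of components of $F$, and delete the edges of the chosen
components. Deleting the edges of $K$ divides $\omega_z$ by
$z^{-2e(K)}\prod_{v\in K}(d_v)_{d_K(v)}$, so
\[
P(z,u)=\sum_{S\subset V}a_SB_S .
\]
Since $|a_S|\le P(|z|)$ and $\sum_S|B_S|\le\exp\sum_K|g_K|$, the upper bound
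follows from \eqref{small}.

For the second claim, use Lemma \ref{asano} with $\rho_v=3^{-d_v}$. Its first
hypothesis is Lemma \ref{halfplane}. Its second is Lemma \ref{polymer} for the
weights $g_K\prod_{v\in K}x_v$, which applies by \eqref{small} if $c$ is small.
\end{proof}

\section{Randomizing the number of leaves}\label{sec:leaves}

We begin with a consequence of Lemma \ref{halfplane} that needs no hypothesis.

\begin{prp}\label{bernoulli}
For every $\dd$, the number $Z_{K_2}$ of isolated edges in $\UG(\dd)$ is
distributed as a sum of independent Bernoulli variables. In particular, if it is
not constant, its Kolmogorov distance from the normal law with the same mean and
variance is at most $(\Var Z_{K_2})^{-1/2}$.
\end{prp}

\begin{proof}
Put $b=(n_1-r)/2$. By \eqref{count} and Lemma \ref{halfplane},
$\e(2x)^{Z_{K_2}}$ is proportional to $\prod_{j\ge1}(a_j+d/dx)\,x^b$. Each
operator $f\mapsto e^{-a_jx}(e^{a_jx}f)'$ preserves real-rootedness, by Rolle's
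theorem. A real-rooted probability generating polynomial factors into Bernoulli
generating functions. The last claim is the Berry--Esseen theorem.
\end{proof}

For the rest of this section we assume that
\begin{equation}\label{edges}
\e Z_{K_2}\ge\eps n .
\end{equation}
We may also assume that $K_2\in\mT$. For $\la>0$, let $\p_\la$ be the law under
which $F\in\mF$ has probability $\omega_\la(F)/P(\la)$ and
$Z_{K_2}\sim\Po(\la^2/2)$ is independent of $F$. The other counts are
$Z_H=Z_H(F)$. Consider the integer
\[
X=Z_{K_2}+(R(F)-n_1)/2 .
\]
By \eqref{count}, the law of $(F,Z_{K_2})$ given $X=j$ is that of
$(G[V],Z_{K_2})$ in the uniform simple graph with $n_1+2j$ leaves and the other
degrees unchanged.

\begin{lem}\label{lambda}
There is $\la$ with $\e_\la X=0$. It satisfies
\[
2\eps n\le\la^2\le n,\qquad\eps n\le\Var_\la X\le n/2,\qquad
\p_\la(X=0)\ge cn^{-1/2},\qquad P(2\la)\le e^{Cn}P(\la).
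\]
Moreover, every function $f\ge0$ on $\mF$ satisfies
\begin{equation}\label{density}
\e f(G[V])\le C\,\e_\la f(F).
\end{equation}
\end{lem}

\begin{proof}
By Lemma \ref{halfplane}, $(R-r)/2$ is a sum of independent Bernoulli variables
with means $\la^2/(\la^2+a_j)$. As $\la$ goes from $0$ to $\infty$, $\e_\la X$
therefore increases continuously from $(r-n_1)/2$ to $\infty$. Since $G$ can
have an isolated edge, $r<n_1$, and the required $\la$ exists. It satisfies
$\la^2+\e_\la R=n_1$. Hence $\la^2\le n$ and $\la^2/2\le\Var_\la X\le n/2$. Also
$P(2\la)/P(\la)=\e_\la2^R\le\exp(\frac32\e_\la R)\le e^{3n/2}$.

If a sum of independent Bernoulli variables has an integer mean, that mean is a
mode \cite{D64}. Approximating the Poisson variable by binomials with the same
mean, we see that $0$ is a mode of $X$. Chebyshev's inequality then gives
$\p_\la(X=0)\ge cn^{-1/2}$. By size-biasing the Poisson variable,
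\[
\eps n\le\e_\la[Z_{K_2}\mid X=0]
=\frac{\la^2}{2}\,\frac{\p_\la(X=-1)}{\p_\la(X=0)}\le\frac{\la^2}2 .
\]
Finally, $\p_\la(X=0\mid F)$ is a point probability of $\Po(\la^2/2)$, so it is
at most $Cn^{-1/2}$. Bayes' formula gives \eqref{density}.
\end{proof}

Fix this $\la$. For complex $s$ and $y=(t,w)\in\mathbb C^\mT\times\mathbb C^\mU$
define
\[
\Psi(s,y)=\e_\la\Bigl[e^{sX+t\cdot Z}\prod_{U\in\mU}(1+nw_U)^{Z_U}\Bigr],\qquad
\Phi(y)=\e\Bigl[e^{t\cdot Z}\prod_{U\in\mU}(1+nw_U)^{Z_U}\Bigr].
\]

\begin{lem}\label{psi}
On $\|(s,y)\|\le c$, the function $\Lambda=\log\Psi$ with $\Lambda(0,0)=0$ is
analytic, and it and its derivatives of order at most three are $O(n)$. For real
$\theta$ and $\|y\|\le1$,
\begin{equation}\label{arc}
|\Psi(i\theta,y)|\le\exp\bigl\{-\eps n(1-\cos\theta)+Cn\|y\|\bigr\}.
\end{equation}
\end{lem}

\begin{proof}
Take $\mathcal H=(\mT\setminus\{K_2\})\cup\mU$, with $u_T=e^{t_T}-1$ and
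$u_U=nw_U$. Then $\|u\|_*\le C\|y\|$ and
\[
\Psi(s,y)=\exp\Bigl\{-\frac{sn_1}2+\frac{\la^2}2\bigl(e^{s+t_{K_2}}-1\bigr)\Bigr\}
\frac{P(\la e^{s/2},u)}{P(\la)} .
\]
Proposition \ref{zerofree} and Lemma \ref{lambda} give \eqref{arc}. They also
show that $\Psi\ne0$ and $\re\Lambda\le Cn$ on a polydisc of radius $c$. The
Borel--Carath\'eodory inequality, applied on complex lines through $0$, gives
$|\Lambda|\le Cn$ on a smaller polydisc. Cauchy's estimates bound the
derivatives.
\end{proof}

\begin{thm}\label{cumulants}
Under \eqref{edges}, $\Phi(y)\ne0$ and $|\log\Phi(y)|\le Cn$ for $\|y\|\le c$.
In particular, every joint cumulant of $Z$ of order $j$ is at most $j!C^jn$ in
modulus, and $\e Z_U^2\le C$ for $U\in\mU$.
\end{thm}

\begin{proof}
We apply the saddle point method to
\[
\p_\la(X=0)\,\Phi(y)=\frac1{2\pi i}\int_{-i\pi}^{i\pi}\Psi(s,y)\,ds .
\]
We have $\Lambda_s(0,0)=0$ and $\Lambda_{ss}(0,0)=\Var_\la X=:\varsigma^2\ge\eps n$.
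By Lemma \ref{psi} there is a constant $b\in(0,1)$ such that
$|\Lambda_{ss}-\varsigma^2|\le\varsigma^2/4$ for $|s|\le2b$ and $\|y\|\le b$.
Let $\|y\|\le h$, where the constant $h$ is small in terms of $b$. Then
\[
|\Lambda_s(s,y)-\varsigma^2s|\le Cnh+\varsigma^2|s|/4\qquad(|s|\le2b).
\]
By Rouch\'e's theorem, $\Lambda_s(\cdot,y)$ has a zero $s_*=O(h)$. Hence
$\Lambda(s_*,y)=O(nh)$.

Move the contour to the polygon with vertices
$-i\pi,\,-ib,\,s_*-ib,\,s_*+ib,\,ib,\,i\pi$. On the four outer segments,
\eqref{arc} and the bound on the first derivatives of $\Lambda$ give
$|\Psi|\le\exp\{-\eps n(1-\cos b)+Cnh\}$. On the middle segment,
\[
\Lambda(s_*+i\theta,y)-\Lambda(s_*,y)
=-\tfrac12\Lambda_{ss}(s_*,y)\theta^2+O(n|\theta|^3),
\]
and the real part of the left side is at most $-\frac38\varsigma^2\theta^2$.
This segment therefore contributes
\[
e^{\Lambda(s_*,y)}\bigl(2\pi\Lambda_{ss}(s_*,y)\bigr)^{-1/2}(1+o(1))
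\]
as $n\to\infty$, uniformly in $\dd$ and $y$. Its modulus is at least
$cn^{-1/2}e^{-Cnh}$, which exceeds the contribution of the other segments if $h$
is small and $n$ is large. Thus $\Phi(y)\ne0$.

Lemma \ref{lambda} and \eqref{arc} give $|\Phi(y)|\le e^{Cn}$. We conclude with
the Borel--Carath\'eodory and Cauchy inequalities as before.
\end{proof}

\section{The uniform simple graph}\label{sec:main}

\subsection{Main results}

\begin{thm}\label{main}
Suppose that $\mT$ contains a tree other than $K_2$, and that
\begin{equation}\label{linear}
\e Z_T\ge\eps n\qquad\text{for all }T\in\mT .
\end{equation}
Then $|\kappa|\le C$ and the eigenvalues of $\Sigma$ lie in $[cn,Cn]$. Let
$\xi\sim\mN(m,\Sigma)$, with density $\varphi$, and let $\Pi\sim\Po(\kappa)$ be
independent of $\xi$.
\begin{itemize}
\item[\emph{a}.] \emph{(Local approximation.)} For all $z\in\Z^\mT$ and
$y\in\Z_+^\mU$,
\[
\bigl|\p(Z=z,Y=y)-\varphi(z)\p(\Pi=y)\bigr|
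\le Cn^{-(q+1)/2}\,e^{-|z-m|_1/\sqrt n}\,2^{-|y|_1}.
\]
\item[\emph{b}.] \emph{(Joint approximation in total variation.)}
\[
d_{\rm TV}\bigl((Z,Y),(\lfloor\xi\rceil,\Pi)\bigr)\le Cn^{-1/2}.
\]
\item[\emph{c}.] \emph{(Berry--Esseen bound.)} With the supremum over convex
Borel sets,
\[
cn^{-1/2}\le\sup_A\bigl|\p(Z\in A)-\p(\xi\in A)\bigr|\le Cn^{-1/2}.
\]
\end{itemize}
\end{thm}

To check \eqref{linear} and to identify the parameters, define
\begin{gather*}
\delta=\delta(\dd)=\frac1{n^2}\sum_{x,y=1}^nd_xd_y\min\Bigl\{1,\frac{d_xd_y}n\Bigr\},
\qquad
\bar m_H=\frac{\prod_k(k!\,n_k)^{n_k(H)}}{\aut(H)N^{e(H)}},\\
\bar\Sigma_{ST}=1_{S=T}\,\bar m_S+\bar m_S\bar m_T
\Bigl(\frac{2e(S)e(T)}N-\sum_k\frac{n_k(S)n_k(T)}{n_k}\Bigr).
\end{gather*}
Let $\bar m=(\bar m_T)_{T\in\mT}$ and $\bar\kappa=(\bar m_U)_{U\in\mU}$. These
are finite sample versions of the limits in \cite[Theorem 3.2]{J20}.

\begin{thm}\label{explicit}
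Suppose that $N\le n/\eps$, $n_1\ge\eps n$ and $\delta\le c$.
\begin{itemize}
\item[\emph{a}.] For $H\in\mT\cup\mU$, we have
$\e Z_H=\bar m_H+O(n^{v(H)-e(H)}\delta)$.
\item[\emph{b}.] Suppose also that $\mT\ne\{K_2\}$, and that $n_k\ge\eps n$ for
every degree $k$ occurring in $\mT$. Then \eqref{linear} holds with $c$ in place
of $\eps$, and $\Sigma=\bar\Sigma+O(n\sqrt\delta)$. The upper bounds in Theorem
\ref{main}(b),(c) hold for the parameters $(\bar m,\bar\Sigma,\bar\kappa)$, with
$n^{1/2}\delta$ in place of $n^{-1/2}$.
\end{itemize}
\end{thm}

\begin{rem}
We compare these statements with \cite{Imai}.
\begin{enumerate}
\item Theorem \ref{main} restricts neither $N$ nor $\max_id_i$, and its
constants are uniform over all degree sequences satisfying \eqref{linear}.
\item Let $\nu=n^{-1}\sum_id_i^2$. Then $n^{1/2}\delta\le\nu^2n^{-1/2}$. The
bound in \cite[Theorem 4.16]{Imai} is of this order multiplied by a factor
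$1/L_n\ge1/\pi(\dd)$, and it requires $L_n>0$. Theorem \ref{explicit} removes
both the factor and the requirement.
\item The centring and covariance used in \cite{Imai} are those of $\CM(\dd)$.
By the exact formulas there, they equal $\bar m+O(1)$ and $\bar\Sigma+O(1)$. So
for $n_2\ge\eps n$, Theorem \ref{explicit} contains \cite[Corollary 4.17]{Imai}
in a stronger metric.
\item The constants in \cite{Imai} are explicit, and the smooth metric there
allows a degenerate covariance. Ours are not explicit, and \eqref{linear}
excludes degeneracy.
\end{enumerate}
\end{rem}

The next result is the counterpart of \cite[Theorem 4.6(a)]{Imai}, with the same
order of error. Let $Z^*$ be the vector of tree counts in $\CM(\dd)$, and let
$S_n$ and $M_n$ be its numbers of loops and of pairs of parallel edges.

\begin{cor}\label{cm}
Suppose that $\sum_id_i^2\le n/\eps$, that $\mT\ne\{K_2\}$, and that
$n_k\ge\eps n$ for every degree $k$ occurring in $\mT$. Let
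$\bar\xi\sim\mN(\bar m,\bar\Sigma)$, and let $\Pi^*$ be an independent vector
with law $\Po(\e_{\CM}S_n,\e_{\CM}M_n)$. For every family $(A_y)_{y\in\Z_+^2}$
of convex Borel sets,
\[
\bigl|\p_{\CM}(Z^*\in A_{(S_n,M_n)})-\p(\bar\xi\in A_{\Pi^*})\bigr|
\le C\Bigl(n^{-1/2}+n^{-3}\Bigl(\sum_id_i^3\Bigr)^2\Bigr).
\]
\end{cor}

We now let $\dd$ depend on $n$. The following condition is (A1), (A2) and (A6)
of \cite{J20}. We do not impose the second moment condition (A3), which is used
for $\UG(\dd)$ in both \cite{J20} and \cite{Imai}.

\begin{cond}\label{first}
For each $k$, $n_k/n\to p_k$, where $(p_k)$ is a probability distribution with
$p_1>0$ and $p_0+p_1<1$. Moreover, $N/n\to\mu:=\sum_kkp_k<\infty$.
\end{cond}

Put
\[
\alpha_H=\frac{\prod_k(k!\,p_k)^{n_k(H)}}{\aut(H)\mu^{e(H)}},\qquad
\sigma_{ST}=1_{S=T}\,\alpha_S+\alpha_S\alpha_T
\Bigl(\frac{2e(S)e(T)}\mu-\sum_k\frac{n_k(S)n_k(T)}{p_k}\Bigr),
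\]
with $\sigma_{ST}=0$ if $\alpha_S\alpha_T=0$.

\begin{cor}\label{weak}
Under Condition \ref{first}, $\Sigma/n\to(\sigma_{ST})$ and
\[
\bigl((Z-m)/\sqrt n,\,Y\bigr)\xrightarrow{d}
\mN\bigl(0,(\sigma_{ST})\bigr)\times\prod_{U\in\mU}\Po\bigl(\alpha_U1_{e(U)=v(U)}\bigr).
\]
If all $\alpha_T>0$, the distances in Theorem \ref{main}(b),(c) are
$O(n^{-1/2})$.
\end{cor}

\begin{proof}
For every $L$,
$\delta\le n^{-3}L^2N^2+2n^{-2}N\sum_{d_x>L}d_x$. Condition \ref{first} makes
the empirical degree distributions uniformly integrable, so $\delta\to0$. Add to
$\mT$ a star with $k\ge2$ leaves and $p_k>0$. Theorems \ref{main} and
\ref{explicit} then give all the claims for the trees with $\alpha_T>0$.

If $\alpha_T=0$, then $\e Z_T=o(n)$. For small $h>0$, Theorem \ref{cumulants}
gives
\[
0\le\frac d{dt}\log\e e^{tZ_T}\Big|_{t=-h}=\e Z_T-h\Var Z_T+O(nh^2).
\]
Hence $\Var Z_T=o(n)$.
\end{proof}

\begin{thm}\label{giant}
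Assume Condition \ref{first} and $0<\sum_kk(k-2)p_k\le\infty$. Let $L_1$ be the
number of vertices in the largest component of $\UG(\dd)$. Then
\[
\frac{L_1-\e L_1}{\sqrt n}\xrightarrow{d}\mN(0,\sigma^2),\qquad
\frac{\Var L_1}n\to\sigma^2=\sum_{S,T}v(S)v(T)\sigma_{ST}\in(0,\infty),
\]
where the sum is over all pairs of unlabelled trees.
\end{thm}

Theorem \ref{explicit} and Corollary \ref{cm} are proved in Appendix
\ref{app:moments}, and Theorem \ref{giant} in Appendix \ref{app:giant}.

\subsection{Proof of the main theorem}
We need two more facts.

\begin{lem}\label{k2}
Under \eqref{linear}, $\e Z_{K_2}\ge cn$.
\end{lem}

\begin{proof}
Take $T\in\mT$; we may assume that $T\ne K_2$. Given an ordered pair of distinct
components isomorphic to $T$, let $a,b$ be their smallest leaves, with
neighbours $x,y$. Replace $ax,by$ by $ab,xy$. The new graph has the same
degrees, $ab$ is an isolated edge, and $xy$ lies in a tree component. The
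operation can be undone from $(a,b)$ and $(x,y)$, and tree components have at
most $n$ edges in total. Hence
$\eps n(\eps n-1)\le\e(Z_T)_2\le4n\,\e Z_{K_2}$.
\end{proof}

Write $\phi(t,\zeta)=\e[e^{t\cdot(Z-m)}\prod_U\zeta_U^{Z_U}]$. The following
proposition is proved in Appendix \ref{app:decay}.

\begin{prp}\label{decay}
Under the hypotheses of Theorem \ref{main},
$|\phi(\tau+i\theta,\zeta)|\le Ce^{-cn|\theta|^2}$ for all real $\tau,\theta$
and complex $\zeta$ with $\|\tau\|\le n^{-1/2}$, $\|\theta\|\le\pi$ and
$\|\zeta\|\le2$.
\end{prp}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemma \ref{k2}, Theorem \ref{cumulants} applies. It gives $\kappa=O(1)$ and
$\Sigma=O(n)$. Taylor expansion of $\log\Phi$, with $w_U=(\zeta_U-1)/n$, gives
\begin{equation}\label{taylor}
\phi(t,\zeta)=\phi_0(t,\zeta)\,e^{O(n|t|^3+|t|+1/n)},\qquad
\phi_0(t,\zeta)=\exp\Bigl\{\tfrac12t^\top\Sigma t+\sum_U\kappa_U(\zeta_U-1)\Bigr\},
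\end{equation}
for $|t|\le c$ and $\|\zeta\|\le2$.

Take all $\zeta_U=1$ and $t=iax/\sqrt n$, where $x$ is a real unit vector. Choose
the constant $a$ so large that the bound of Proposition \ref{decay} is at most
$e^{-2}$. For large $n$, \eqref{taylor} then forces $x^\top\Sigma x\ge2n/a^2$.
This proves the claim about the eigenvalues. It also shows that $\phi_0$
satisfies the bound of Proposition \ref{decay} for all real $\theta$.

(a) Put $\tau_T=n^{-1/2}\operatorname{sign}(z_T-m_T)$ and $t=\tau+i\theta$. By
Fourier inversion and Cauchy's formula,
\[
\p(Z=z,Y=y)=\int_{[-\pi,\pi]^q}\oint_{|\zeta_U|=2}\phi(t,\zeta)\,e^{-t\cdot(z-m)}
\prod_U\frac{d\zeta_U}{2\pi i\,\zeta_U^{y_U+1}}\,\frac{d\theta}{(2\pi)^q}.
\]
The same formula, with $\phi_0$ and $\theta\in\R^q$, gives
$\varphi(z)\p(\Pi=y)$. The kernel supplies the factor
$e^{-|z-m|_1/\sqrt n}2^{-|y|_1}$. Apart from this factor, the region
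$|\theta|>n^{-1/3}$ contributes $O(e^{-cn^{1/3}})$ to either integral. On
$|\theta|\le n^{-1/3}$, \eqref{taylor} gives
\[
|\phi-\phi_0|\le Ce^{-cn|\theta|^2}\bigl(n|\theta|^3+|\theta|+n^{-1/2}\bigr),
\]
and the integral of the right side is $O(n^{-(q+1)/2})$.

(b) Bounding the gradient of $\varphi$ shows that
$\p(\lfloor\xi\rceil=z)-\varphi(z)=O(n^{-(q+1)/2}e^{-|z-m|_1/\sqrt n})$. Sum this
estimate and (a) over $z$ and $y$.

(c) A standard normal vector lies within distance $h$ of the boundary of a given
convex set with probability at most $C_qh$ \cite[Corollary 3.2]{BhR76}. Hence
\begin{equation}\label{shell}
\p\bigl(\operatorname{dist}(\xi,\partial A)\le h\bigr)\le Chn^{-1/2},
\end{equation}
and the upper bound follows from (b) with $h=\sqrt q$. By Chebyshev's
inequality, some hyperplane $\{z_T=j\}$ contains $Z$ with probability at least
$cn^{-1/2}$. It contains $\xi$ with probability zero.
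\end{proof}

\section{Concluding remarks}\label{sec:end}

We have shown that counts of isolated trees of linear size are normal up to an
error $O(n^{-1/2})$, however large the other degrees are. Three questions
remain. First, Proposition \ref{bernoulli} suggests that the error for any one
tree might be $O((\Var Z_T)^{-1/2})$ for all degree sequences, but our proof
needs \eqref{linear}. Second, Theorem \ref{giant} has no rate, because the
radius in Proposition \ref{zerofree} shrinks as the components grow. Third, we
have not treated the counts of subgraphs that are not components.

\begin{thebibliography}{99}\small
\bibitem{AHH19} O. Angel, R. van der Hofstad and C. Holmgren. Limit laws for
self-loops and multiple edges in the configuration model. \emph{Ann. Inst. Henri
Poincar\'e Probab. Stat.} 55:1509--1530, 2019.
\bibitem{A70} T. Asano. Theorems on the partition functions of the Heisenberg
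ferromagnets. \emph{J. Phys. Soc. Japan} 29:350--359, 1970.
\bibitem{BN17} F. Ball and P. Neal. The asymptotic variance of the giant
component of configuration model random graphs. \emph{Ann. Appl. Probab.}
27:1057--1092, 2017.
\bibitem{BR19} A. D. Barbour and A. R\"ollin. Central limit theorems in the
configuration model. \emph{Ann. Appl. Probab.} 29:1046--1069, 2019.
\bibitem{BhR76} R. N. Bhattacharya and R. Ranga Rao. \emph{Normal Approximation
and Asymptotic Expansions}. Wiley, 1976.
\bibitem{Bol80} B. Bollob\'as. A probabilistic proof of an asymptotic formula
for the number of labelled regular graphs. \emph{European J. Combin.}
1:311--316, 1980.
\bibitem{BR15} B. Bollob\'as and O. Riordan. An old approach to the giant
component problem. \emph{J. Combin. Theory Ser. B} 113:236--260, 2015.
\bibitem{CG23} Z. Chen and Y. Gu. Fast sampling of $b$-matchings and $b$-edge
covers. arXiv:2304.14289.
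\bibitem{D64} J. N. Darroch. On the distribution of the number of successes in
independent trials. \emph{Ann. Math. Statist.} 35:1317--1321, 1964.
\bibitem{DT77} R. L. Dobrushin and B. Tirozzi. The central limit theorem and the
problem of equivalence of ensembles. \emph{Comm. Math. Phys.} 54:173--192, 1977.
\bibitem{GK71} C. Gruber and H. Kunz. General properties of polymer systems.
\emph{Comm. Math. Phys.} 22:133--161, 1971.
\bibitem{HL72} O. J. Heilmann and E. H. Lieb. Theory of monomer-dimer systems.
\emph{Comm. Math. Phys.} 25:190--232, 1972.
\bibitem{Imai} R. Imai. Normal approximation of the numbers of isolated edges
and isolated 2-stars in uniform simple graphs with given vertex degrees.
arXiv:2605.08706.
\bibitem{JPSS22} V. Jain, W. Perkins, A. Sah and M. Sawhney. Approximate
counting and sampling via local central limit theorems. arXiv:2108.01161.
\bibitem{J09} S. Janson. The probability that a random multigraph is simple.
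\emph{Combin. Probab. Comput.} 18:205--225, 2009.
\bibitem{J20} S. Janson. Asymptotic normality in random graphs with given vertex
degrees. \emph{Random Structures Algorithms} 56:1070--1116, 2020.
arXiv:1812.08063.
\bibitem{J20b} S. Janson. Random graphs with given vertex degrees and
switchings. \emph{Random Structures Algorithms} 57:3--31, 2020.
\bibitem{LPRS16} J. L. Lebowitz, B. Pittel, D. Ruelle and E. R. Speer. Central
limit theorems, Lee--Yang zeros, and graph-counting polynomials. \emph{J.
Combin. Theory Ser. A} 141:147--183, 2016.
\bibitem{LS81} E. H. Lieb and A. D. Sokal. A general Lee--Yang theorem for
one-component and multicomponent ferromagnets. \emph{Comm. Math. Phys.}
80:153--179, 1981.
\bibitem{M85} B. D. McKay. Asymptotics for symmetric 0-1 matrices with
prescribed row sums. \emph{Ars Combin.} 19A:15--25, 1985.
\bibitem{MS19} M. Michelen and J. Sahasrabudhe. Central limit theorems and the
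geometry of polynomials. arXiv:1908.09020.
\bibitem{W09} D. G. Wagner. Weighted enumeration of spanning subgraphs with
degree constraints. \emph{J. Combin. Theory Ser. B} 99:347--357, 2009.
\end{thebibliography}

\appendix

\section{Proof of Proposition \ref{decay}}\label{app:decay}

By Lemma \ref{k2} we may add $K_2$ to $\mT$. We work under $\p_\la$, and apply
Lemma \ref{psi} to fixed enlargements of $\mT$ when needed. By \eqref{density},
$\e_\la Z_T\ge cn$ for all $T\in\mT$. Also
\begin{equation}\label{meanshift}
|m-\e_\la Z|\le C\sqrt n .
\end{equation}
For $T\ne K_2$ this follows from \eqref{density} and $\Var_\la Z_T\le Cn$. For
$K_2$, apply \eqref{density} to the squared deviation of $(n_1-R)/2$. This
variable equals $Z_{K_2}$ in $G$, and under $\p_\la$ it has mean
$\e_\la Z_{K_2}$ and variance at most $n/2$.

\subsection{Joining two trees}
For trees $S,T\ne K_2$, fix a tree $S\oplus T$ obtained by deleting one leaf from
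each and joining the two vertices that carried these leaves. It has more
vertices than either $S$ or $T$. For $k\ge2$ it has $n_k(S)+n_k(T)$ vertices of
degree $k$, and it has $n_1(S)+n_1(T)-2$ leaves.

Let $W$ be the union of the components of $F$ with completion $S$, $T$ or
$S\oplus T$, and put $x=Z_{S\oplus T}$. Let $\mathcal G$ be the $\sigma$-field
generated by $W$, $F-W$, $Z_{K_2}$, and the numbers
\[
a=Z_S+x,\quad b=Z_T+x\quad(\text{if }S\ne T),\qquad
a=Z_S+2x\quad(\text{if }S=T).
\]
Suppose that $W$ has $w_k$ vertices of degree $k$. Counting labellings, the
graphs on $W$ with admissible component counts $(z_H)$ have total weight
\[
\prod_kw_k!\prod_H\frac1{z_H!}\Bigl(\frac{\la^{n_1(H)}}{\aut(H)}\Bigr)^{z_H}.
\]
Given $\mathcal G$, the law of $x$ is therefore proportional to
\begin{equation}\label{matching}
\frac{\gamma^x(a)_x(b)_x}{x!}\quad\text{or}\quad\frac{\gamma^x(a)_{2x}}{x!},
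\qquad\text{where }\gamma=\frac{\aut(S)\aut(T)}{\la^2\aut(S\oplus T)}\in[c/n,C/n].
\end{equation}
This has two consequences.

First, comparing consecutive terms gives
$\e_\la Z_{S\oplus T}=\gamma\,\e_\la[Z_S(Z_T-1_{S=T})]$. Means and covariances
are $O(n)$ by Lemma \ref{psi}. So if $\e_\la Z_S$ and $\e_\la Z_T$ are at least
$cn$, the same holds for $\e_\la Z_{S\oplus T}$, with a smaller $c$.

Second, \eqref{matching} is the law of the size of a random matching, in
$K_{a,b}$ with activity $\gamma$ or in $K_a$ with activity $2\gamma$. By
\cite{HL72}, the matching generating polynomial of a graph of maximum degree
$\Delta$ is $\prod_j(1+\beta_j\gamma)$ with $0<\beta_j\le4\Delta$. Here
$\Delta\le n$. Thus $x$ is conditionally a sum of independent Bernoulli
variables with means at most $1-c$. This remains true if $\gamma$ is multiplied
by a bounded factor. For such a sum, and also for a Poisson variable,
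\begin{equation}\label{jensen}
|\e e^{i\psi x}|\le e^{-h\,\e x}\le\e e^{-hx},\qquad h=c_1\psi^2,\quad|\psi|\le\pi,
\end{equation}
for every small enough constant $c_1$. In the Bernoulli case the first
inequality follows from $|1-p+pe^{i\psi}|^2=1-2p(1-p)(1-\cos\psi)$. The second is
Jensen's inequality.

\subsection{The estimate}
Start from a tree in $\mT\setminus\{K_2\}$ and join it to itself repeatedly. This
produces a fixed tree $B$, larger than every member of $\mT$, with
$\e_\la Z_B\ge cn$. Let $|\theta_0|\le\pi$. Put $\psi_B=\theta_0$, and for
$T\in\mT$ let $\psi_T\in[-\pi,\pi]$ be $\theta_0+\theta_T$ modulo $2\pi$. Choose
$T\in\mT\cup\{B\}$ with $|\psi_T|$ maximal. Then
$|\psi_T|\ge\frac12\|(\theta_0,\theta)\|$.

If $T=K_2$, let $x=Z_{K_2}$ and condition on $F$. Otherwise let
$x=Z_{B\oplus T}$ and condition on the $\sigma$-field $\mathcal G$ of the pair
$(B,T)$. In the latter case, raising $x$ by one lowers $X$ by one, lowers the
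coordinate $Z_T$ by one if $T\in\mT$, and leaves the other coordinates of
$(Z,Y)$ unchanged. In both cases $\e_\la x\ge cn$, and conditionally
$\theta_0X+\theta\cdot Z$ equals a constant plus or minus $\psi_Tx$, modulo
$2\pi$.

Tilting the conditional law by $e^{\tau\cdot Z}$ changes the Poisson mean, or
$\gamma$, by a bounded factor. Apply \eqref{jensen} to the tilted conditional
law, with $h=c_1\psi_T^2$. This gives
\[
\Bigl|\e_\la\Bigl[e^{i\theta_0X+(\tau+i\theta)\cdot(Z-m)}\prod_U\zeta_U^{Z_U}\Bigr]\Bigr|
\le\e_\la\bigl[e^{\tau\cdot(Z-m)-hx}\,2^{|Y|_1}\bigr].
\]
By Taylor expansion in Lemma \ref{psi}, with $w_U=1/n$, and by
\eqref{meanshift}, the logarithm of the right side is
$-h\,\e_\la x+O(1+nh^2)$. For small $c_1$ this is at most
$C-cn(\theta_0^2+|\theta|^2)$. Integrating over $\theta_0\in[-\pi,\pi]$ and
dividing by $2\pi\p_\la(X=0)\ge cn^{-1/2}$ completes the proof. \qed

\section{Proofs of Theorem \ref{explicit} and Corollary \ref{cm}}\label{app:moments}

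We use switchings, in the tradition of \cite{M85}. Considering the terms of
$\delta$ in which $y$ is a leaf, we see that
\begin{equation}\label{deltalow}
\sum_xd_x^2\le Cn^2\delta,\qquad\delta\ge c/n .
\end{equation}

\subsection{Two operations on degree sequences}
Let $\dd'$ be graphical, with sum $N'>2$ and $l\ge2$ leaves. Write $\p'$ and
$\e'$ for $\UG(\dd')$.

\emph{Deleting two leaves.} Let $\dd''$ be $\dd'$ without two leaves $a,b$. Call
$(a,b)$ \emph{good} if their neighbours are distinct and non-adjacent. Take a
simple pairing for $\dd''$ and one of its $N'-2$ oriented edges $xy$, and replace
that edge by $xa,yb$. This is a bijection onto the simple pairings for $\dd'$ in
which $(a,b)$ is good. Hence
\begin{equation}\label{delete}
\frac{\pi(\dd'')}{\pi(\dd')}=\frac{N'-1}{N'-2}\,\p'(\text{good}),\qquad
\e'Z_{K_2}=\binom l2\frac{\p'(\text{good})}{N'-2}.
\end{equation}
Since the leaves are exchangeable,
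\begin{equation}\label{bad}
1-\p'(\text{good})\le\frac1{(l)_2}\,
\e'\Bigl[\sum_x(d'_x)^2+\sum_{(x,y):\,x\sim y}d'_xd'_y\Bigr].
\end{equation}

\emph{Splitting off a leaf.} Suppose that $\dd'$ arises from $\dd^-$ by turning
one half-edge of a vertex $v$, of degree at least 2, into a new leaf. A pairing
is simple for $\dd^-$ exactly when it is simple for $\dd'$ and the new leaf is
attached neither to $v$ nor to a neighbour of $v$. The leaves other than $v$ are
exchangeable, so
\begin{equation}\label{split}
1\ge\frac{\pi(\dd^-)}{\pi(\dd')}
\ge1-\frac1{l-1}\,\e'\Bigl[d'_v+\sum_{x\sim v}d'_x\Bigr].
\end{equation}

Let $K$ be a connected simple graph on some of the vertices, each of which has
its full degree in $K$. Let $\dd-K$ be $\dd$ with those entries replaced by zero.
Then
\begin{equation}\label{component}
\p(K\text{ is a component})
=\p_{\CM}(K\text{ is a component})\,\frac{\pi(\dd-K)}{\pi(\dd)} .
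\end{equation}
We pass from $\dd$ to $\dd-K$ by at most $2e(K)$ splittings followed by $e(K)$
deletions.

\subsection{Proof of Theorem \ref{explicit}(a)}
Let $\dd'$ be a graphical sequence obtained from $\dd$ by lowering entries and
appending ones, with $N'\le N$ and $l\ge\eps n/2$. By \eqref{deltalow},
\[
\sum_x(d'_x)^2+\sum_{x,y}d'_xd'_y\min\{1,d'_xd'_y/n\}\le Cn^2\delta .
\]
In \eqref{bad}, the pairs with $d'_xd'_y>n\sqrt\delta$ therefore contribute at
most $Cn^2\sqrt\delta$ to the last sum. The other adjacent pairs contribute at
most $Nn\sqrt\delta$. For small $\delta$ we get $\p'(\text{good})\ge1/2$, and so
$\e'Z_{K_2}\ge cn$.

If $x\sim y$ and $(a,b)$ is an oriented isolated edge other than $xy$, replace
$xy,ab$ by $xa,yb$. Any graph arises in this way at most $d'_xd'_y$ times. Hence
$\e'[2(Z_{K_2}-1)1_{x\sim y}]\le d'_xd'_y$. By Proposition \ref{bernoulli} and
Chebyshev's inequality, $\p'(Z_{K_2}<\frac12\e'Z_{K_2})\le C/n$. Therefore
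\begin{equation}\label{edgeprob}
\p'(x\sim y)\le C\min\{1,d'_xd'_y/n\}.
\end{equation}

With \eqref{edgeprob}, the ratio of probabilities in \eqref{delete} is
$1+O(\delta)$. So is the ratio in \eqref{split} when $d'_v$ is bounded. In
particular, these operations preserve graphicality. Thus the ratio in
\eqref{component} is $1+O(\delta)$ for $K\cong H$. Summing over $K$, we obtain
\[
\e Z_H=(1+O(\delta))\,
\frac{\prod_k(n_k)_{n_k(H)}\,k!^{\,n_k(H)}}{\aut(H)\prod_{j=1}^{e(H)}(N-2j+1)} .
\]
The fraction is $\bar m_H+O(n^{v(H)-e(H)-1})$, and (a) follows. \qed

\subsection{Proof of Theorem \ref{explicit}(b)}
Part (a) gives \eqref{linear}. Fix $S,T\in\mT$. Let $\dd^{(j)}$ be $\dd$ with the
degrees of $j$ disjoint copies of $S$ replaced by zeros. For $j\le cn$, these
sequences satisfy the hypotheses with $\eps/2$, and $\delta(\dd^{(j)})\le\delta$.
They are graphical, by (a) and induction on $j$. Let $f(j)$ and $\bar f(j)$ be
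the values of $\e Z_T$ and $\bar m_T$ for $\dd^{(j)}$. By (a),
$g(j):=\log(f(j)/\bar f(j))=O(\delta)$.

In $\UG(\dd^{(j)})$, let $E_{TS}$, $E_{TSS}$ and so on denote the expected
numbers of ordered tuples of distinct components of the indicated types. Given
some of its components, the rest of a uniform simple graph is again uniform.
Hence
\[
f(j)=E_T,\qquad f(j+1)=E_{TS}/E_S,\qquad f(j+2)=E_{TSS}/E_{SS}.
\]
Write $E_{TS}=E_TE_S(1+a_j)$ and $E_{SS}=E_S^2(1+b_j)$. By Theorem
\ref{cumulants}, the factorial cumulants of order two and three are $O(n)$. So
$a_j,b_j=O(1/n)$ and $E_{TSS}=E_TE_S^2(1+2a_j+b_j+O(n^{-2}))$. It follows that
\[
\frac{f(j+2)f(j)}{f(j+1)^2}
=\frac{1+2a_j+b_j+O(n^{-2})}{(1+b_j)(1+a_j)^2}=1+O(n^{-2}).
\]
The second differences of $\log\bar f$ are $O(n^{-2})$ by its explicit formula,
so those of $g$ are too. With $J=\lceil n\sqrt\delta\,\rceil$ we obtain
\[
g(1)-g(0)=O(\delta/J+J/n^2)=O(\sqrt\delta/n).
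\]
Since $f(1)/f(0)=1+a_0$, this says that
\[
a_0=\frac{2e(S)e(T)}N-\sum_k\frac{n_k(S)n_k(T)}{n_k}+O(\sqrt\delta/n).
\]
As $\Sigma_{ST}=1_{S=T}m_S+m_Sm_Ta_0$, the covariance estimate follows.

By Pinsker's inequality, $\mN(m,\Sigma)$ and $\mN(\bar m,\bar\Sigma)$ are within
$O(n^{1/2}\delta+\sqrt\delta)$ in total variation. The two Poisson laws are
within $O(\delta)$. By \eqref{deltalow}, these errors and $n^{-1/2}$ are all
$O(n^{1/2}\delta)$. \qed

\subsection{Proof of Corollary \ref{cm}}
Let $\mathcal B$ consist of all loops and all edges of multiplicity at least two
in $\CM(\dd)$. Let $b\le S_n+2M_n$ be its number of edges, and put
$\dd'=\dd-d_{\mathcal B}$. Then $\e_{\CM}b\le C$, so we may discard the event
$b>\sqrt n$.

Given $\mathcal B$, the remaining edges form a graph $G'$ with the law of
$\UG(\dd')$ conditioned to avoid the pairs joined in $\mathcal B$. By
\eqref{edgeprob}, dropping this conditioning costs at most
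$Cn^{-1}\sum_{xy\in\mathcal B,\,x\ne y}d_xd_y$ in total variation. Since
$\p_{\CM}(xy\in\mathcal B)\le Cd_x^2d_y^2/n^2$, the mean of this cost is at most
$Cn^{-3}(\sum_id_i^3)^2$.

The tree counts of $G'$ differ from $Z^*$ by at most $b$. Also
$\delta(\dd')\le C/n$, and passing from $\dd$ to $\dd'$ changes $\bar m$ and
$\bar\Sigma$ by $O(b)$. Apply Theorem \ref{explicit}(b) for $\dd'$ to the inner
and outer parallel sets of $A$ at distance $Cb$, which are convex. Together with
\eqref{shell}, this gives
\[
\e_{\CM}\sup_A\bigl|\p_{\CM}(Z^*\in A\mid\mathcal B)-\p(\bar\xi\in A)\bigr|
\le C\Bigl(n^{-1/2}+n^{-3}\Bigl(\sum_id_i^3\Bigr)^2\Bigr).
\]
The pair $(S_n,M_n)$ is a function of $\mathcal B$. Its total variation distance
from $\Pi^*$ is bounded by the same right side. This is
\cite[Theorem 4.6(a)]{Imai} for test functions of the Poisson coordinates alone;
see also \cite[Theorem 1.1]{AHH19}. \qed

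\section{Proof of Theorem \ref{giant}}\label{app:giant}

As in \cite{BN17,BR19,J20}, we count the vertices outside the giant component
and truncate. The difficulty is to bound the variance of the discarded part in
$\UG(\dd)$. Let $Q_k$ be the number of vertices in components with exactly $k$
edges. Constants may now depend on $(p_k)$, and $n$ is large. Theorem
\ref{explicit}(a) gives \eqref{edges}, so Section \ref{sec:leaves} applies.

\begin{lem}\label{tail}
There are $c,\eta>0$, depending only on $(p_k)$, such that $\e Q_k\le ne^{-ck}$
for $1\le k\le\eta n$.
\end{lem}

\begin{proof}
Explore the component of a vertex in $\CM(\dd)$, pairing one active half-edge at
each step. The number of active half-edges changes by $j-2$ if a new vertex of
degree $j$ is found, and by $-2$ otherwise. Choose $L$ with
$\sum_jjp_j\min\{j-2,L\}>0$, and truncate the increments above at $L$. If $\eta$
is small, then as long as at most $2\eta n$ half-edges have been discovered, the
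truncated increments have conditional mean at least a constant $c_0>0$.

If the component has $k\le\eta n$ edges, at most $2\eta n$ half-edges are ever
discovered, and the first $k$ increments have a negative sum. By the
Azuma--Hoeffding inequality this has probability at most $e^{-c_1k}$, where
$c_1$ does not change when $\eta$ is decreased.

It remains to bound the ratio in \eqref{component} for $e(K)=k\le\eta n$. The
expectation in \eqref{split} is at most the sum of the $\eta n+1$ largest
degrees. By uniform integrability, this is an arbitrarily small multiple of
$n_1$ when $\eta$ is small. Each deletion costs a factor at most $1+O(1/n)$, by
\eqref{delete}. So $\pi(\dd-K)/\pi(\dd)\le e^{c_1k/2}$ for small $\eta$.
\end{proof}

For integers $0\le b_v\le d_v$ and a set $E$ of pairs in $V$, let $\nu_{b,E}$ be
the law on simple graphs $F\subset E$ with weights
$\la^{-2e(F)}\prod_v(b_v)_{d_F(v)}$. Let $\Xi(b,E)$ be the total weight, which is
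increasing in $b$ and $E$. When $b_v=d_v$ and all pairs are allowed, this is the
law of $F$ under $\p_\la$. Let $\mathcal W$ be the Wasserstein distance for the
metric $|F\triangle F'|$ on edge sets, and let $1_v$ be a unit vector. The next
lemma adapts the recursive coupling of \cite{CG23}, whose bound grows with the
degrees.

\begin{lem}\label{coupling}
Whenever $b_v\ge1$, we have $\mathcal W(\nu_{b,E},\nu_{b-1_v,E})\le C$.
\end{lem}

\begin{proof}
Let $\beta<\infty$ be the maximum of the left side over $b$, $E$ and $v$. In any
of these laws, the edge $uv$ has probability at most
$\rho_{uv}:=\min\{1,d_ud_v/\la^2\}$. Given that it is present, the other edges
have law $\nu_{b-1_u-1_v,E-uv}$. Given that it is absent, they have law
$\nu_{b,E-uv}$. Hence
\begin{equation}\label{oneedge}
\mathcal W(\nu_{b,E},\nu_{b,E-uv})\le\rho_{uv}(1+2\beta).
\end{equation}

Put $b'=b-1_v$. The identity $(b_v)_j=(b_v-1)_j+j(b_v-1)_{j-1}$ writes
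$\nu_{b,E}$ as a mixture. With probability $q_0=\Xi(b',E)/\Xi(b,E)$ we sample
from $\nu_{b',E}$. For $uv\in E$, with probability
\[
q_u=\frac{b_u\,\Xi(b'-1_u,E-uv)}{\la^2\,\Xi(b,E)}\le\frac{d_u}{\la^2}\,q_0,
\]
we sample from $\nu_{b'-1_u,E-uv}$ and add the edge $uv$. Thus
$\sum_uq_u\le N/(N+\la^2)\le1-c$. Convexity of $\mathcal W$, the triangle
inequality and \eqref{oneedge} give
\[
\beta\le(1-c)(1+\beta)+(1+2\beta)\max_v\sum_u\frac{d_u}{\la^2}\rho_{uv}.
\]
For every $L$, the last maximum is at most
$\la^{-4}NL\max_id_i+\la^{-2}\sum_{d_u>L}d_u$. Uniform integrability gives
$\max_id_i=o(n)$ and shows that this maximum tends to zero. Hence $\beta\le C$.
\end{proof}

\begin{lem}\label{variance}
For $2\le k\le\log^2n$, we have $\Var Q_k\le Cnk^2e^{-ck}$.
\end{lem}

\begin{proof}
For $k\ge2$, $Q_k$ is a function of $F$. It changes by at most $2(k+1)$ when an
edge is added or removed. Let $K$ run over the connected graphs whose completion
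has $k$ edges. Write $\bar v(K)$ for the number of vertices of the completion,
and $I_K$ for the event that $K$ is a component of $F$. Then
\[
\Var_\la Q_k=\sum_K\bar v(K)\,\p_\la(I_K)\bigl(\e_\la[Q_k\mid I_K]-\e_\la Q_k\bigr).
\]
Given $I_K$, the edges outside $K$ have law $\nu_{b,E}$, where all pairs are
allowed, $b_v=0$ on $K$ and $b_v=d_v$ elsewhere. Since $\sum_{v\in K}d_v\le2k$,
Lemma \ref{coupling} shows that the conditional law of $F$ is within $Ck$ of the
unconditional law in $\mathcal W$. Hence $\Var_\la Q_k\le Ck^2\,\e_\la Q_k$.

By Lemma \ref{psi} and Chernoff's bound,
$\p_\la(|X|>n^{2/3})\le2e^{-cn^{1/3}}$. Changing the number of leaves by
$O(n^{2/3})$ preserves Condition \ref{first}, with the same $(p_k)$. Lemma
\ref{tail} therefore applies uniformly to the laws given $X=j$, for
$|j|\le n^{2/3}$. As $Q_k\le(k+1)n$, we get $\e_\la Q_k\le Cne^{-ck}$. Finally,
apply \eqref{density} to $f=(Q_k-\e_\la Q_k)^2$.
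\end{proof}

\begin{proof}[Proof of Theorem \ref{giant}]
We use \cite[Theorem 2]{BR15}. Under our assumptions it gives $\rho>0$ with the
following property. For each $h>0$, outside an event of probability
exponentially small in $n$, we have $|L_1-\rho n|<hn$ and all other components
of $\UG(\dd)$ have fewer than $hn$ vertices.

Take $\eta<\rho/2$ in Lemma \ref{tail}. For small $h$, uniform integrability
shows that any $hn$ vertices span at most $\eta n$ edges. So
$n-L_1=\sum_{k\le\eta n}Q_k$ outside an event of exponentially small
probability. By Lemma \ref{tail}, the terms with $k>\log^2n$ have a sum that
tends to zero in $L^2$. Minkowski's inequality and Lemma \ref{variance} now
give, for fixed $J\ge1$,
\begin{equation}\label{trunc}
\limsup_{n\to\infty}\frac1n\Var\Bigl(L_1+\sum_{k\le J}Q_k\Bigr)\le Ce^{-cJ}.
\end{equation}

The components with a cycle contribute $O(1)$ in $L^2$ to $\sum_{k\le J}Q_k$, by
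Theorem \ref{cumulants}. By Corollary \ref{weak}, this sum, centred and divided
by $\sqrt n$, therefore converges to $\mN(0,\sigma_J^2)$, and its variance
converges too. Here $\sigma_J^2=\sum_{e(S),e(T)\le J}v(S)v(T)\sigma_{ST}$. Lemma
\ref{tail} gives $\sum_{e(T)=k}v(T)\alpha_T\le e^{-ck}$. Hence the series for
$\sigma^2$ converges absolutely and $\sigma_J\to\sigma$. Letting $J\to\infty$ in
\eqref{trunc} proves both limits in the theorem.

It remains to show that $\sigma>0$. For $k\ge1$ with $p_k>0$, put
\[
\chi_k=1+\frac k\mu\sum_Tv(T)e(T)\alpha_T-\frac1{p_k}\sum_Tv(T)n_k(T)\alpha_T .
\]
For a tree $S$ with $\alpha_S>0$, we have
$\sum_Tv(T)\sigma_{ST}=\alpha_S\sum_kn_k(S)\chi_k$. If $\sigma=0$, the left side
vanishes by the Cauchy--Schwarz inequality. Taking $S=K_2$, and then the stars,
we would get $\chi_k=0$ for all $k$. But $e(T)=v(T)-1$, so
\[
\sum_{k\ge1}p_k\chi_k=1-p_0-\sum_Tv(T)\alpha_T=\lim_{n\to\infty}\frac{\e L_1}n=\rho>0,
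\]
a contradiction.
\end{proof}

\end{document}
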